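# Every cluster morphism category is CAT(0) up to homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa and Todorov proved that the cluster morphism category of a hereditary algebra of finite or tame type is CAT(0) if and only if there is no tube of rank at least 3. They deduced that its classifying space is a $K(\pi,1)$ when there is no such tube. We prove that the cluster morphism category of every finite-dimensional hereditary algebra, over any field, embeds in a CAT(0)-category by a homotopy equivalence. Its classifying space is therefore always a $K(\pi,1)$. We also characterize, in all representation types, when the category itself is CAT(0), and give wild examples with arbitrarily many simple modules.

## 1. Introduction

Let $\Lambda$ be a finite-dimensional hereditary algebra over a field $K$, with $n$ simple modules. Let $\mathcal X(\Lambda)$ be its cluster morphism category. The classifying space $B\mathcal X(\Lambda)$, called the *picture space*, is an $n$-dimensional cube complex. Its fundamental group is the *picture group* $G(\Lambda)$. A cubical category is a *CAT(0)-category* if its classifying space is locally CAT(0).

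### Previous results

Igusa and Todorov proved that $B\mathcal X(\Lambda)$ is a $K(\pi,1)$ in finite type [IT1]. They then proved the following.

**Theorem** ([IT2, Theorem B]). *If $\Lambda$ has finite or tame type, then $\mathcal X(\Lambda)$ is a CAT(0)-category if and only if $\Lambda$ has no tube of rank $\ge3$.*

Their proof uses Igusa's criterion [Ig]. It requires pairwise compatibility of first factors, pairwise compatibility of last factors, and a faithful functor to a group.

Such functors have since been constructed for all finite-dimensional algebras over finite fields [BHK, Appendix A] and over algebraically closed fields, the latter independently by Børve [Bø] and Treffinger [Tr]. This extends to perfect fields; see [Bø, §1.3] and [BHK]. Over a perfect field, the picture space is therefore known to be locally CAT(0) exactly when last factors are pairwise compatible.

These results do not decide asphericity when compatibility fails. It fails for every quiver of type $\widetilde D_m$ with $m\geq5$, for $\widetilde E_6,\widetilde E_7,\widetilde E_8$, and for many wild quivers. The general $K(\pi,1)$ problem for picture spaces is recorded as open in [Bø, §1.1] and [BK, §1]. We settle it for all hereditary algebras.

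### New results

**Theorem A.** *For every finite-dimensional hereditary algebra $\Lambda$, there is a CAT(0)-category $\widehat{\mathcal X}(\Lambda)$ containing $\mathcal X(\Lambda)$ as a full subcategory, such that $B\mathcal X(\Lambda)$ is a deformation retract of $B\widehat{\mathcal X}(\Lambda)$. In particular, $B\mathcal X(\Lambda)$ is a $K(G(\Lambda),1)$.*

**Corollary B.**

1. *$G(\Lambda)$ is torsion-free, has cohomological dimension at most $n$, and acts freely on a CAT(0) cube complex.*
2. *If $\Lambda$ is tame, this cube complex can be chosen finite-dimensional.*
3. *If $\mathcal W\simeq\operatorname{mod}H$ is a finitely generated wide subcategory of $\operatorname{mod}\Lambda$, then $G(H)\to G(\Lambda)$ is injective.*

We also extend the classification itself. An *Ext-triangle* is a triple of pairwise Hom-orthogonal exceptional modules $E_i$, $i\in\mathbb Z/3$, with
$$\operatorname{Ext}^1(E_i,E_j)\ne0\iff j=i+1.$$
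Let $\langle-,-\rangle$ be the Euler form, and put $\omega(x,y)=\langle y,x\rangle-\langle x,y\rangle$.

**Theorem C.** *Let $\Lambda$ be any finite-dimensional hereditary algebra.*

1. *$\mathcal X(\Lambda)$ is a CAT(0)-category if and only if $\Lambda$ has no Ext-triangle.*
2. *There is no Ext-triangle if $\omega$ has rank at most $2$. This includes all $\Lambda$ with $n\le3$ and all subspace quivers.*

Theorem A is the main result. Theorem C(1) reduces the last-factor condition of [IT2] to triples and holds over every field. Theorem C(2) extends the small-tube condition to wild type. We do not give a list of all wild quivers without Ext-triangles.

### Method

We add all the simplices missing from the links of $B\mathcal X(\Lambda)$ by allowing arbitrary semibrick pairs. Such a pair generates a wide subcategory whose quiver may have oriented cycles. A lemma on supports (§3) assigns a sign to each cycle. The pairs with fixed signs form a flag complex, which is contractible whenever there is a cycle (§5). Flagness gives nonpositive curvature, and contractibility shows that the homotopy type has not changed.

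Semibrick pairs were introduced in this context by Hanson and Igusa [HI]. Section 4 adapts familiar arguments on mutation [KY] and stability [BST] to categories that need not have projectives. Describing cluster morphisms by cones follows [STTW] and [Ka].

## 2. Conventions and quoted results

Write $\operatorname{Ext}=\operatorname{Ext}^1_\Lambda$. This functor is right exact in each variable. A *brick* is a module whose endomorphism ring is a division ring. It is *exceptional* if it has no self-extensions. A *semibrick* is a set of pairwise Hom-orthogonal bricks.

A subcategory is *wide* if it is closed under kernels, cokernels and extensions. The extension closure $\operatorname{Filt}\mathcal S$ of a semibrick $\mathcal S$ is wide, and its simple objects are the members of $\mathcal S$ [Ri].

Let $\mathcal W$ be wide with finitely many simple objects $S_v$, $v\in Q_0$. Its *rank* is $|Q_0|$. Its quiver has an arrow $v\to u$ when $\operatorname{Ext}(S_v,S_u)\ne0$; loops are allowed. Subobjects, quotients, composition factors and supports are taken in $\mathcal W$. For $\Sigma\subseteq Q_0$, let $\mathcal W_\Sigma$ consist of the objects supported in $\Sigma$.

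A *cycle* is a closed oriented walk of positive length. Paths and cycles may repeat vertices. In inclusions we identify a cycle with its vertex set. We call $\mathcal W$ *acyclic* if its quiver has no cycle.

The acyclic wide subcategories are exactly the finitely generated ones of [IT2]. Indeed, the latter are module categories of finite-dimensional hereditary algebras, so they are acyclic. Conversely, order the simples of an acyclic $\mathcal W$ so that arrows go forward. Starting from any simple object and taking universal extensions by the simples in this order gives a projective object mapping onto it. Thus $\mathcal W$ has a projective generator.

### Clusters

For acyclic $\mathcal W$, let $\mathcal C_{\mathcal W}$ consist of its exceptional objects and the shifts $P_v[1]$ of its indecomposable projectives. Compatibility is defined as follows:

- two modules are compatible if Ext vanishes in both directions;
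- a module $T$ is compatible with $P_v[1]$ if $v\notin\operatorname{supp}T$;
- any two shifted projectives are compatible.

A *partial cluster* is a pairwise compatible set, and a *cluster* is a maximal one. The partial clusters form the *cluster complex*. By definition it is *flag*: every finite set of pairwise adjacent vertices is a simplex.

We use three known results.

**(K1)** [IT1, IT2] If $T$ is a partial cluster in $\mathcal W$, its right Hom-Ext perpendicular category $T^\perp\cap\mathcal W$ is acyclic. Objects of $\mathcal C_{\mathcal W}$ are determined by their classes in $K_0(\mathcal W)$.

The category $\mathcal X(\Lambda)$ has the acyclic wide subcategories as objects and the partial clusters $T:\mathcal W\to T^\perp\cap\mathcal W$ as morphisms. The composite of $S$ followed by $T$ is the partial cluster $S\sqcup\{\widetilde T_i\}$, where $[\widetilde T_i]-[T_i]$ lies in the span of the classes of $S$.

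**(K2)** [KY, BY, As] Clusters $\{T_i\}$ of $\mathcal W$, that is, two-term silting objects, correspond bijectively to two-term simple-minded collections $\{X_j\}$ of $D^b(\mathcal W)$. They can be numbered so that $\operatorname{Hom}(T_i,X_j[m])\ne0$ exactly when $i=j$ and $m=0$.

**(K3)** [Hu] Any two clusters of $\mathcal W$ are connected by a sequence of exchanges of one member.

### Cube complexes

We use Gromov's link condition in the following form.

**(G)** Let $Y$ be a connected cube complex with embedded cubes and simplicial vertex links. If all vertex links are flag, the universal cover of $Y$ is CAT(0), so $Y$ is locally CAT(0) and aspherical. Conversely, if $Y$ is finite-dimensional and locally CAT(0), its links are flag.

See [BH, II.5.20] in finite dimension and [Le, Appendix B] in arbitrary dimension. If cubes are required to intersect in a single face, one first passes to the cubical subdivision, which does not affect the link condition.

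## 3. A lemma on supports

**Lemma 3.1.** *Let $\mathcal W$ be wide of finite rank, and let $X,Y\in\mathcal W$ satisfy $\operatorname{Ext}(X,Y)=0$.*

*(a) Suppose $v_0\to\dots\to v_r$ is a path with $v_0,\dots,v_{r-1}\in\operatorname{supp}X$ and $v_r\in\operatorname{supp}Y\setminus\operatorname{supp}X$. Then the whole path lies in $\operatorname{supp}Y$.*

*(b) The set $\operatorname{supp}X\cap\operatorname{supp}Y$ contains no cycle.*

*(c) Every cycle in $\operatorname{supp}X\cup\operatorname{supp}Y$ lies in exactly one of the two supports.*

*Proof.* By right exactness, $\operatorname{Ext}(X',Y')=0$ for every subobject $X'$ of $X$ and every quotient $Y'$ of $Y$.

For $v\in\operatorname{supp}X$, choose a minimal subobject $X_v\subseteq X$ whose support contains $v$. Then $X_v$ has a unique maximal subobject, with quotient $S_v$. We make two observations.

(i) *If $Y'$ is a quotient of $Y$ and $v\notin\operatorname{supp}Y'$, then $\operatorname{Ext}(X_v,S_u)=0$ for all $u\in\operatorname{supp}Y'$.*

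Indeed, $\operatorname{Hom}(X_v,-)$ vanishes on $\mathcal W_{\operatorname{supp}Y'}$. So $\operatorname{Ext}(X_v,-)$ is exact on that category, and it vanishes on $Y'$.

(ii) *If $v=u_0\to\dots\to u_s$ is a path and $\operatorname{Ext}(X_v,S_{u_i})=0$ for $1\le i\le s$, then $X_v$ has a quotient of length $s+1$ with composition factors $S_{u_0},\dots,S_{u_s}$.*

Start with $M_0=S_v$. Suppose that a quotient $M_i$ containing $S_{u_i}$ has been constructed. The group $\operatorname{Ext}(M_i,S_{u_{i+1}})$ surjects onto $\operatorname{Ext}(S_{u_i},S_{u_{i+1}})\neq0$. Choose a nonsplit extension
$$0\to S_{u_{i+1}}\to M_{i+1}\to M_i\to0.$$
The surjection $X_v\to M_i$ lifts to $M_{i+1}$. The lift is surjective, since otherwise its image would split the extension. This proves (ii).

(a) Suppose not, and let $v_i$ be the last vertex of the path outside $\operatorname{supp}Y$. Applying (i) and (ii) to $X_{v_i}$ gives $v_r\in\operatorname{supp}X$, a contradiction.

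(b) Suppose a cycle $\gamma$ lies in both supports. Choose a quotient $Y'$ of $Y$ of minimal length with $\gamma\subseteq\operatorname{supp}Y'$. Let $S_v\subseteq Y'$ be simple, and put $Y''=Y'/S_v$. Minimality gives $v\in\gamma$ and $v\notin\operatorname{supp}Y''$.

By (i), $\operatorname{Ext}(X_v,S_u)=0$ for $u\in\gamma\setminus\{v\}$. The exact sequence
$$0=\operatorname{Hom}(X_v,Y'')\to\operatorname{Ext}(X_v,S_v)\to\operatorname{Ext}(X_v,Y')=0$$
gives the same for $u=v$. Going repeatedly around $\gamma$, we obtain from (ii) arbitrarily long quotients of $X_v$. This is impossible.

(c) Suppose the cycle is not contained in $\operatorname{supp}X$. From any of its vertices in $\operatorname{supp}X$, follow it to the first vertex outside $\operatorname{supp}X$. By (a), the starting vertex is in $\operatorname{supp}Y$. Hence the cycle lies in $\operatorname{supp}Y$. Uniqueness is (b). ∎

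## 4. Collections and their cones

A *collection* is a finite set $\sigma$ of bricks and shifted bricks $B[1]$ in $D^b(\operatorname{mod}\Lambda)$ such that
$$\operatorname{Hom}(X,Y[i])=0\qquad\text{for all distinct }X,Y\in\sigma\text{ and all }i\le0.$$
Equivalently, $\sigma=\sigma^+\sqcup\sigma^-[1]$, where $\sigma^+$ and $\sigma^-$ are semibricks and
$$\operatorname{Hom}(\sigma^+,\sigma^-)=0=\operatorname{Ext}(\sigma^+,\sigma^-).$$
These are the semibrick pairs of [HI]. **Being a collection is a pairwise condition.** The members need not be exceptional, and there may be more than $n$ of them.

Put $\mathcal P_\sigma=\operatorname{Filt}\sigma^+$ and $\mathcal N_\sigma=\operatorname{Filt}\sigma^-$. Let $\mathcal W(\sigma)$ be the smallest wide subcategory containing both. We say that $\sigma$ *generates* $\mathcal W(\sigma)$.

The duality $X\mapsto\operatorname{Hom}_K(X,K)[1]$ takes collections for $\Lambda$ to collections for $\Lambda^{\rm op}$. It exchanges the positive and negative parts and reverses quivers. "By duality" refers to this operation.

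**Lemma 4.1.** *The classes of the members of $\sigma$ form a basis of $K_0(\mathcal W(\sigma))$. Every $M\in\mathcal W(\sigma)$ fits into an exact sequence*
$$0\to N'\to P\to M\to N\to P'\to0\tag{1}$$
*with $P,P'\in\mathcal P_\sigma$ and $N,N'\in\mathcal N_\sigma$.*

*Proof.* For a wide subcategory $\mathcal V$, let $D_{\mathcal V}$ be the thick subcategory of complexes with cohomology in $\mathcal V$. Every complex is the sum of its shifted cohomology modules. In particular, the cone of a module map $f$ is $\operatorname{coker}f\oplus(\ker f)[1]$. It follows that the thick subcategory generated by $\sigma$ is $D_{\mathcal W(\sigma)}$.

We have $\operatorname{Hom}(D_{\mathcal P_\sigma},D_{\mathcal N_\sigma})=0$. Hence the objects $M$ admitting a triangle
$$M_{\mathcal P}\to M\to M_{\mathcal N}\to M_{\mathcal P}[1],\qquad M_{\mathcal P}\in D_{\mathcal P_\sigma},\quad M_{\mathcal N}\in D_{\mathcal N_\sigma},$$
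form a triangulated subcategory. The triangle is functorial in $M$, and idempotents split, so this subcategory is thick. It therefore equals $D_{\mathcal W(\sigma)}$.

This semiorthogonal decomposition gives $K_0(\mathcal W(\sigma))=K_0(\mathcal P_\sigma)\oplus K_0(\mathcal N_\sigma)$. The cohomology sequence of the triangle gives (1). ∎

Thus $\mathcal W(\sigma)$ has rank $|\sigma|$. For acyclic $\mathcal W$, the collections generating $\mathcal W$ are precisely its two-term simple-minded collections.

In (1), let $tM$ be the image of $P\to M$, and put $fM=M/tM$. Writing $\mathbb N\sigma$ for the nonnegative integer combinations of the classes of $\sigma$, we have
$$[tM]=[P]-[N']\in\mathbb N\sigma,\qquad [fM]=[N]-[P']\in-\mathbb N\sigma.\tag{2}$$

Put $\Theta(\mathcal W)=\operatorname{Hom}(K_0(\mathcal W),\mathbb R)$. For $\sigma$ generating $\mathcal W$ and $\tau\subseteq\sigma$, define the simplicial cone
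$$C(\sigma,\tau)=\{\theta\in\Theta(\mathcal W):\theta(X)\ge0\text{ for }X\in\sigma,\ \ \theta(X)=0\text{ for }X\in\tau\}.$$
We call $C(\sigma)=C(\sigma,\emptyset)$ a *chamber*.

An object $M\in\mathcal W$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta\ge0$ on its quotients. The $\theta$-semistable objects form a wide subcategory.

**Lemma 4.2.** *Fix $\mathcal W$, and consider the collections generating it.*

*(a) If $\theta$ is in the relative interior of $\varphi=C(\sigma,\tau)$, then $\mathcal W(\tau)$ is the category of $\theta$-semistable objects. We denote it by $\varphi^\perp$.*

*(b) The cones $C(\sigma,\tau)$ form a simplicial fan, and $C(\sigma)$ determines $\sigma$.*

*(c) Restriction $r_\varphi:\Theta(\mathcal W)\to\Theta(\varphi^\perp)$ maps $C(\sigma,\rho)$ onto $C(\tau,\rho)$ for $\rho\subseteq\tau$. Distinct cones containing $\varphi$ have distinct images.*

*Proof.* If $M$ is a quotient of an object of $\mathcal P_\sigma$, the map $M\to N$ in (1) is zero, so $M=tM$. By (2), every $\theta\in C(\sigma)$ is nonnegative on $M$. Dually, $\theta$ is nonpositive on subobjects of objects of $\mathcal N_\sigma$.

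(a) The preceding remark shows that the bricks underlying $\tau$ are semistable. Hence so is every object of $\mathcal W(\tau)$.

Conversely, let $M$ be semistable. By (2), $\theta(tM)=\theta(fM)=0$. Since $\theta\geq0$ on $\mathcal P_\sigma$ and $\theta\le0$ on $\mathcal N_\sigma$, it vanishes on each of $P,P',N,N'$. Thus $P,P'\in\mathcal P_\tau$ and $N,N'\in\mathcal N_\tau$. So $M\in\mathcal W(\tau)$.

(b) Suppose $\theta$ is in the relative interiors of both $C(\sigma,\tau)$ and $C(\sigma',\tau')$. By (a), $\mathcal W(\tau)=\mathcal W(\tau')$. Let $\eta\in C(\sigma,\tau)$. Then $\eta$ vanishes on $\tau'$.

For $M\in(\sigma')^+$, form $tM$ and $fM$ with respect to $\sigma$. The opening remark, applied to $\sigma'$, gives $\theta(fM)\ge0$. By (2), $[fM]$ is then in the span of $\tau$. Hence $\eta(M)=\eta(tM)\ge0$. Dually, $\eta\le0$ on $(\sigma')^-$.

Thus $C(\sigma,\tau)\subseteq C(\sigma',\tau')$, and equality follows by symmetry. Our family of cones is closed under taking faces, and distinct cones have disjoint relative interiors. So it is a fan.

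By (a), each facet of $C(\sigma)$ determines the corresponding brick. The side on which $C(\sigma)$ lies determines its shift.

(c) By Lemma 4.1, $r_\varphi$ is a coordinate projection with kernel the span of $\varphi$. This proves the first statement.

Suppose two cones containing $\varphi$ have the same image. Choose points $\eta,\eta'$ in their relative interiors with the same restriction. Then $\eta+\theta=\eta'+\theta'$ for some $\theta,\theta'\in\varphi$. This point lies in both relative interiors, so the cones coincide. ∎

We regard a simplicial fan as a simplicial complex whose vertices are its rays. The zero cone is the empty simplex.

### Mutation

Let $X\in\sigma^+$ be exceptional. For each $Y\in\sigma\setminus\{X\}$, choose an $\operatorname{End}(X)$-basis of $\operatorname{Hom}(Y,X[1])$ and form the corresponding triangle
$$X^m\to Y'\to Y\to X^m[1].\tag{3}$$
Let $\mu_X\sigma$ consist of $X[1]$ and the objects $Y'$. Mutation at a shifted exceptional module is defined by duality. We only mutate at members whose underlying brick is exceptional.

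**Lemma 4.3.** *The set $\mu_X\sigma$ is a collection generating $\mathcal W(\sigma)$. If $X\in\tau\subseteq\sigma$, then $\mu_X\tau\subseteq\mu_X\sigma$ and*
$$C(\mu_X\sigma,\mu_X\tau)=C(\sigma,\tau).\tag{4}$$

*Proof.* By duality, assume $X\in\sigma^+$. The connecting map $\operatorname{Hom}(X^m,X)\to\operatorname{Hom}(Y,X[1])$ is bijective, and $\operatorname{Ext}(X,X)=0$. The long exact sequences of (3) give
$$\operatorname{Hom}(Y',X[i])=0\quad(i\le1),\qquad \operatorname{Hom}(X,Y'[i])=0\quad(i<0).$$
For $Y_1,Y_2\in\sigma\setminus\{X\}$ and $i\le0$, they then give
$$\operatorname{Hom}(Y_1',Y_2'[i])\cong\operatorname{Hom}(Y_1',Y_2[i])\cong\operatorname{Hom}(Y_1,Y_2[i]).$$
For $Y_1=Y_2$ and $i=0$, the composite is a ring isomorphism. So $Y'$ is indecomposable, with a division ring of endomorphisms. Its cohomology lies in degrees $-1$ and $0$, so it is a brick or a shifted brick.

Thus $\mu_X\sigma$ is a collection. By (3), it generates the same thick subcategory as $\sigma$. The construction is member by member, and $[Y']=[Y]+m[X]$. This proves the remaining assertions. ∎

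The chambers $C(\sigma)$ and $C(\mu_X\sigma)$ lie on opposite sides of the facet $C(\sigma,\{X\})$. A facet belongs to at most two chambers, so mutation is reversible. Write $\sigma\sim\sigma'$ if the two collections are connected by mutations.

**Lemma 4.4 (lifting).** *Let $\tau\subseteq\sigma$ and $\tau'\sim\tau$. There is exactly one collection $\sigma'\supseteq\tau'$ generating $\mathcal W(\sigma)$ with $C(\sigma',\tau')=C(\sigma,\tau)$. It is obtained by applying to $\sigma$ any sequence of mutations taking $\tau$ to $\tau'$.*

*Proof.* Existence follows from (4). The chamber $C(\sigma')$ restricts to $C(\tau')$, so uniqueness follows from Lemma 4.2(b),(c). ∎

**Lemma 4.5.** *Let $\mathcal W$ be acyclic.*

*(a) The map $T\mapsto\mathbb R_{\ge0}\langle T,-\rangle$ identifies its cluster complex with the fan of Lemma 4.2. If a partial cluster $T$ corresponds to $\varphi$, then $\varphi^\perp=T^\perp\cap\mathcal W$. In particular, $\varphi^\perp$ is acyclic.*

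*(b) Any two collections generating $\mathcal W$ are mutation equivalent.*

*Proof.* By (K2), the chambers are exactly the cones spanned by the functionals of clusters. Distinct objects of $\mathcal C_{\mathcal W}$ give distinct rays, because their classes are distinct primitive vectors and the Euler form is nondegenerate.

Also by (K2), $\varphi^\perp\subseteq T^\perp$. Conversely, let $M\in T^\perp\cap\mathcal W$. Each $\langle T_i,-\rangle$ vanishes on $M$ and is nonnegative on its quotients. So $M\in\varphi^\perp$ by Lemma 4.2(a). This proves (a).

Applying (a) to facets shows that all bricks in a collection generating $\mathcal W$ are exceptional. Adjacent chambers therefore differ by a mutation, and (b) follows from (K3). ∎

## 5. Signs and flag complexes

Let $\sigma$ generate $\mathcal W$. Let $Z\subseteq Q_0$ be the set of vertices lying on cycles. Call $F\subseteq Z$ a *feedback set* if it meets every cycle. Equivalently, $\mathcal W_{Q_0\setminus F}$ is acyclic.

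The supports of $\sigma^+$ and $\sigma^-$ cover $Q_0$. Every strongly connected component $\Gamma\subseteq Z$ is the vertex set of a cycle. By Lemma 3.1(c), it is contained in exactly one of these two supports. Define $\varepsilon_\sigma:Z\to\{+,-\}$ by
$$\varepsilon_\sigma|_\Gamma=\pm\quad\iff\quad\Gamma\subseteq\operatorname{supp}\sigma^\pm.$$

The *type* of $\sigma$ is $w(\sigma)=(\mathcal W,\varepsilon_\sigma)$. For a type $w=(\mathcal W,\varepsilon)$, let $\Delta(w)$ be the fan formed by the chambers of collections of type $w$ and their faces. An acyclic $\mathcal W$ has just one type. We write $\Delta(\mathcal W)$ for its fan, which is the cluster complex.

**Lemma 5.1.** *Mutation preserves type.*

*Proof.* By duality, consider $\sigma'=\mu_X\sigma$ with $X\in\sigma^+$. Taking cohomology in (3) gives
$$\operatorname{supp}(\sigma')^+\subseteq\operatorname{supp}\sigma^+,\qquad
\operatorname{supp}(\sigma')^-\subseteq\operatorname{supp}\sigma^-\cup\operatorname{supp}X.$$
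The first inclusion shows that negative components stay negative.

A positive component $\Gamma$ is not contained in $\operatorname{supp}\sigma^-$. Nor is it contained in $\operatorname{supp}X$, by Lemma 3.1(b) applied to $(X,X)$. Since $\operatorname{Ext}(X,\sigma^-)=0$, Lemma 3.1(c) shows that $\Gamma$ is not contained in the union. So it stays positive. ∎

Fix a type $w=(\mathcal W,\varepsilon)$. Let $e_v\in\Theta(\mathcal W)$ give the multiplicity of $S_v$. For $v\in Z$, let $b_v$ be the ray spanned by $\varepsilon(v)e_v$. For $F\subseteq Z$, put $b_F=\{b_v:v\in F\}$.

**Lemma 5.2.**

*(a) Every chamber of $\Delta(w)$ has a face $b_F$ with $F$ a feedback set.*

*(b) $b_Z$ is a simplex of $\Delta(w)$.*

*(c) For every feedback set $F$, restriction gives an isomorphism*
$$\operatorname{Lk}_{\Delta(w)}(b_F)\cong\Delta(\mathcal W_{Q_0\setminus F}).$$
*In particular, this link is flag.*

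*Proof.* (a) For $\sigma$ of type $w$, put
$$F=\{v\in Z:v\notin\operatorname{supp}\sigma^{-\varepsilon(v)}\}.$$
A cycle avoiding $F$ would lie in both supports. So $F$ is a feedback set by Lemma 3.1(b).

For $v\in F$, the ray $b_v$ lies in $C(\sigma)$. Its semistable category is $\mathcal W_{Q_0\setminus\{v\}}$, which has rank $|\sigma|-1$. By Lemma 4.2(a), $b_v$ is a one-dimensional face of $C(\sigma)$.

(b) We first show that there is no path from a positive vertex of $Z$ to a negative one. Otherwise, extend the path within the two components so that both endpoints belong to the set $F$ just defined. It then starts outside $\operatorname{supp}\sigma^-$ and ends outside $\operatorname{supp}\sigma^+$. Truncating it at its first vertex outside $\operatorname{supp}\sigma^+$ contradicts Lemma 3.1(a).

Let $I$ be the set of vertices reachable from positive vertices of $Z$. No arrow leaves $I$, so
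$$\sigma_0=\{S_v:v\in I\}\cup\{S_v[1]:v\notin I\}$$
is a collection. It has type $w$, and $b_Z$ is a face of its chamber.

(c) Let $\tau_0\subseteq\sigma_0$ consist of the members indexed by $Q_0\setminus F$. Then $b_F=C(\sigma_0,\tau_0)$ and $b_F^\perp=\mathcal W_{Q_0\setminus F}$.

By Lemma 4.2(c), restriction embeds the link in $\Delta(\mathcal W_{Q_0\setminus F})$. By Lemma 4.5(b), every collection generating $\mathcal W_{Q_0\setminus F}$ is mutation equivalent to $\tau_0$. Lemmas 4.4 and 5.1 lift it to a collection of type $w$ whose chamber contains $b_F$. So the embedding is surjective. ∎

The next proposition is the main step.

**Proposition 5.3.** *The complex $\Delta(w)$ is flag. If $\mathcal W$ is not acyclic, then $\Delta(w)$ is contractible.*

*Proof.* For a vertex $x$ of $\Delta(w)$, put
$$F(x)=\{v\in Z:\{x,b_v\}\text{ is a simplex}\},$$
where $x=b_v$ is allowed. For a simplex $\varphi$, put $F(\varphi)=\bigcap_{x\in\varphi}F(x)$, with $F(\emptyset)=Z$.

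**Step 1.** *Let $F$ be a feedback set, $x$ a vertex of $\operatorname{Lk}(b_F)$, and $v\in Z\setminus F$. Then $v\in F(x)$ if and only if $\{x,b_v\}$ is a simplex of $\operatorname{Lk}(b_F)$. Moreover, if $\varepsilon(v)=-$ and $x$ corresponds to the cluster object $T$ under Lemma 5.2(c), then*
$$v\in F(x)\iff v\notin\operatorname{supp}H^0(T).\tag{5}$$

By duality, assume $\varepsilon(v)=-$. The vertex $b_v$ lies in the link by Lemma 5.2(b), and it corresponds to $P_v[1]$. Hence $\{x,b_v\}$ is a simplex of the link exactly when $v\notin\operatorname{supp}H^0(T)$. In that case $v\in F(x)$.

Conversely, suppose a chamber $C(\sigma)$ contains $x$ and $b_v$. Since $-e_v\in C(\sigma)$, we have $v\notin\operatorname{supp}\sigma^+$. We may assume that $T$ is a module.

Form $fT$ with respect to $\sigma$. It is a quotient of $T$, so it lies in $\mathcal W_{Q_0\setminus F}$, and $\operatorname{Ext}(T,fT)=0$. On that subcategory, $x$ restricts to the ray of $\langle T,-\rangle$. By (2),
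$$\dim_K\operatorname{Hom}(T,fT)=\langle T,fT\rangle\le0.$$
Thus $fT=0$. So $T$ is a quotient of an object of $\mathcal P_\sigma$, and $v\notin\operatorname{supp}T$.

**Step 2.** *For every simplex $\varphi$, the set $F(\varphi)$ is a feedback set, and $\varphi\cup b_{F(\varphi)}$ is a simplex.*

By Lemma 5.2(a), there is a feedback set $F$ such that $\varphi\cup b_F$ is a simplex. Then $F\subseteq F(\varphi)$. Both $\varphi\setminus b_F$ and $b_{F(\varphi)\setminus F}$ are simplices of $\operatorname{Lk}(b_F)$. By Step 1, each vertex of the first is equal or adjacent in this link to each vertex of the second. The link is flag, so their union is a simplex of it.

**Step 3.** *If $x_1,\dots,x_m$ are pairwise adjacent, then $\bigcap_iF(x_i)$ is a feedback set.*

Suppose a cycle $\gamma$ avoids this intersection. The sign is constant on $\gamma$, and by duality we may assume it is negative. The sets $\Sigma_i=\gamma\setminus F(x_i)$ cover $\gamma$. By Step 2, none of them is all of $\gamma$.

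Traverse $\gamma$ periodically to obtain a walk $(v_t)_{t\in\mathbb Z}$. The segments of this walk lying in a single $\Sigma_i$ have bounded length. Choose a longest one, say $v_p,\dots,v_q\in\Sigma_i$. Then $v_{q+1}\in\Sigma_j\setminus\Sigma_i$ for some $j$.

Put $F'=F(x_i)\cap F(x_j)$. Since $\Sigma_i$ and $\Sigma_j$ are nonempty, neither $x_i$ nor $x_j$ belongs to the simplex $b_Z$. By Step 2, $F'$ is a feedback set and $\{x_i,x_j\}$ is an edge of $\operatorname{Lk}(b_{F'})$. The corresponding cluster objects $T_i,T_j$ are compatible, so
$$\operatorname{Ext}(H^0T_i,H^0T_j)=0.$$
By (5), the supports of these two modules meet $\gamma$ in $\Sigma_i$ and $\Sigma_j$, respectively. Lemma 3.1(a) now puts the whole segment $v_p,\dots,v_{q+1}$ in $\Sigma_j$. This contradicts maximality.

**Step 4: flagness.** Let $x_1,\dots,x_m$ be pairwise adjacent, and put $F=\bigcap_iF(x_i)$. By Step 2, every $\{x_i,x_j\}\cup b_F$ is a simplex. So the $x_i$ outside $b_F$ are pairwise adjacent vertices of $\operatorname{Lk}(b_F)$. This link is flag by Step 3 and Lemma 5.2(c). Hence $\{x_1,\dots,x_m\}$ is a simplex.

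**Step 5: contractibility.** Suppose $Z\ne\emptyset$. Feedback sets are then nonempty. By Lemma 5.2(a), the closed stars of the finitely many vertices $b_v$ cover $\Delta(w)$.

For nonempty $F\subseteq Z$, Step 2 shows that the intersection of the stars indexed by $F$ is the closed star of the simplex $b_F$. It is nonempty and contractible. By the nerve theorem, $\Delta(w)$ is homotopy equivalent to a simplex. ∎

**Proposition 5.4.**

*(a) Two collections have the same type if and only if they are mutation equivalent.*

*(b) Let $\varphi=C(\sigma,\tau)$ with $w(\sigma)=w$. The type $w(\tau)$ depends only on $w$ and $\varphi$. Denote it by $w/\varphi$.*

*(c) Restriction gives an isomorphism $\operatorname{Lk}_{\Delta(w)}(\varphi)\cong\Delta(w/\varphi)$.*

*Proof.* Fix $\varphi\in\Delta(w)$. By Step 2 above, there is a collection $\sigma_1$ of type $w$ whose chamber contains $\varphi\cup b_{F(\varphi)}$. Write $\varphi=C(\sigma_1,\tau_1)$.

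Now let $\varphi=C(\sigma,\tau)$ for any $\sigma$ of type $w$. Choose a feedback set $F$ with $b_F$ a face of $C(\sigma)$. Then $F\subseteq F(\varphi)$, so $\psi=\varphi\cup b_F$ is a face of both chambers. Write
$$\psi=C(\sigma,\rho)=C(\sigma_1,\rho_1),\qquad \rho\subseteq\tau,\quad\rho_1\subseteq\tau_1.$$

The category $\psi^\perp$ is the perpendicular category of a cone in $\Delta(\mathcal W_{Q_0\setminus F})$. By Lemma 4.5, it is acyclic and $\rho\sim\rho_1$. By Lemma 4.4, the mutations taking $\rho$ to $\rho_1$ take $\sigma$ to $\sigma_1$. By (4), they also take $\tau$ to $\tau_1$.

Together with Lemma 5.1, this proves (b). The case where $\varphi$ is the zero cone proves (a).

By (b) and Lemma 4.2(c), restriction embeds the link in $\Delta(w/\varphi)$. It is surjective by (a) and Lemma 4.4. ∎

## 6. The completed category

Define $\widehat{\mathcal X}=\widehat{\mathcal X}(\Lambda)$ as follows.

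- Its objects are the types of collections.
- The morphisms with source $w$ are the cones $\varphi\in\Delta(w)$. The target of $\varphi$ is $w/\varphi$.
- For $\psi\in\Delta(w/\varphi)$, the composite $\psi\circ\varphi$ is the unique cone of $\Delta(w)$ containing $\varphi$ and restricting to $\psi$.

Proposition 5.4 and Lemma 4.4 give the following description of incoming morphisms.

**(U)** *For any collection $\tau$, the map $\sigma\mapsto\big(C(\sigma,\tau):w(\sigma)\to w(\tau)\big)$ is a bijection from the collections containing $\tau$ to the morphisms with target $w(\tau)$.*

Thus every composable sequence is represented by a chain of collections, and
$$C(\tau,\rho)\circ C(\sigma,\tau)=C(\sigma,\rho).$$
This shows that composites have the correct target and that composition is associative. The zero cones are the identities.

By Lemma 4.5(a), a morphism with acyclic source has acyclic target, and such morphisms correspond to partial clusters. In the notation of (K1), the functional $\langle\widetilde T_i,-\rangle$ restricts to $\langle T_i,-\rangle$ on $S^\perp\cap\mathcal W$. So the two composition laws agree. Hence **$\mathcal X(\Lambda)$ is the full subcategory of $\widehat{\mathcal X}$ on the acyclic objects.**

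For a collection $\tau$, define the simplicial complex
$$L(\tau)=\{\sigma\setminus\tau:\sigma\supseteq\tau\text{ is a collection}\}.$$
It is flag, since being a collection is a pairwise condition.

**Proposition 6.1.** *The category $\widehat{\mathcal X}$ is cubical. Its classifying space is a connected cube complex with embedded cubes, and*
$$\operatorname{Lk}(w(\tau))\cong L(\tau)*\Delta(w(\tau)).\tag{6}$$

*Proof.* Give $(\mathcal W,\varepsilon)$ the rank of $\mathcal W$. A morphism $\varphi=C(\sigma,\tau)$ lowers rank by $r=|\sigma\setminus\tau|$. It is an identity if $r=0$.

By Proposition 5.4(c), its factorizations form the Boolean lattice of faces of $\varphi$. The intermediate objects are the $w(\rho)$ with $\tau\subseteq\rho\subseteq\sigma$. They are distinct by Lemma 4.1.

The first factors of $\varphi$ are its rays, and they determine it. Its last factors are the morphisms $C(\tau\cup\{X\},\tau)$ with $X\in\sigma\setminus\tau$. They determine it by (U). These are the axioms of a cubical category [IT2, Definition 1.1].

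The nerve of the Boolean lattice is the standard triangulation of $[0,1]^r$. It embeds in $B\widehat{\mathcal X}$ because the intermediate objects are distinct. Its interior simplices are exactly the chains of nonidentity morphisms with composite $\varphi$. So $B\widehat{\mathcal X}$ is a cube complex with one cube for each morphism. It is connected because every object maps to $0$.

A corner of a cube at $w$ is a factorization of a morphism through $w$. This is an arbitrary pair consisting of a morphism into $w$ and a morphism out of $w$. Its faces are obtained by taking a final part of the first and an initial part of the second. By (U), the link is the join (6). ∎

### Proof of Theorem A

Both factors in (6) are flag, the second by Proposition 5.3. Their join is flag. By (G), $B\widehat{\mathcal X}$ is locally CAT(0) and aspherical.

Let $\mathcal X_r$ be the full subcategory on the objects that are acyclic or have rank at most $r$. Then $\mathcal X_0=\mathcal X(\Lambda)$ and $\bigcup_r\mathcal X_r=\widehat{\mathcal X}$.

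Let $w$ be an object of $\mathcal X_r$ not in $\mathcal X_{r-1}$. It is nonacyclic of rank $r$. It receives no nonidentity morphism in $\mathcal X_r$, since the source would be nonacyclic of rank greater than $r$. The nonidentity morphisms out of $w$ have targets in $\mathcal X_{r-1}$. As a category under $w$, they form the poset of nonempty simplices of $\Delta(w)$.

Consequently, $B\mathcal X_r$ is obtained from $B\mathcal X_{r-1}$ by attaching, for each such $w$, the cone on $|\Delta(w)|$ along its base. The base is contractible by Proposition 5.3, so the cone deformation retracts onto it. Each inclusion $B\mathcal X_{r-1}\subseteq B\mathcal X_r$ is therefore a homotopy equivalence.

Passing to the union and applying Whitehead's theorem, we find that the subcomplex $B\mathcal X(\Lambda)$ is a deformation retract of $B\widehat{\mathcal X}$. ∎

*Remark.* In [Bø], the picture group is defined as the subgroup of the fundamental group generated by the loops coming from rank-one objects. For hereditary algebras this is the whole group. Indeed, in the rank filtration of $\mathcal X(\Lambda)$, each object of rank at least 2 attaches a cone on its cluster complex, which is connected by (K3).

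### Proof of Corollary B

(1) The space $B\mathcal X(\Lambda)$ is an $n$-dimensional $K(G(\Lambda),1)$. This gives the dimension bound and torsion-freeness. The group acts freely on the universal cover of $B\widehat{\mathcal X}$.

(2) Call a brick $Y$ *homogeneous* if it is isomorphic to its Auslander–Reiten translate. For such $Y$ and every module $X$, the Auslander–Reiten formulas give
$$\operatorname{Ext}(Y,X)\cong\operatorname{Hom}(X,Y)^*,\qquad \operatorname{Ext}(X,Y)\cong\operatorname{Hom}(Y,X)^*.$$
In particular, $Y$ is not exceptional. If $X$ and $Y$ underlie distinct members of a collection, all four groups vanish. So mutation leaves homogeneous members unchanged. By Proposition 5.4(a), they depend only on the type.

Let $\mathcal X'$ be the full subcategory on types without homogeneous members. It contains $\mathcal X(\Lambda)$ and is closed under taking targets. Its links are full subcomplexes of the links (6). The proof of Theorem A therefore applies to $\mathcal X'$.

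For tame $\Lambda$, there are only finitely many regular bricks that are not homogeneous [DR]. A finite semibrick of preprojective and preinjective modules has an acyclic Ext-quiver, so it has at most $n$ members. Hence the ranks of objects of $\mathcal X'$ are bounded, and $B\mathcal X'$ is finite-dimensional.

(3) The category $\widehat{\mathcal X}(H)$ is the full subcategory of $\widehat{\mathcal X}(\Lambda)$ given by collections in $\mathcal W\cup\mathcal W[1]$. By (6), its links are full subcomplexes of the ambient links.

A connected subcomplex of a CAT(0) cube complex with full links is convex [Le, Appendix B]. So every component of the preimage of $B\widehat{\mathcal X}(H)$ in the universal cover is simply connected. The inclusion is therefore injective on fundamental groups. Now apply Theorem A to $H$ and to $\Lambda$. ∎

## 7. When the original category is CAT(0)

**Lemma 7.1.** *The category $\mathcal W(\sigma)$ is acyclic if and only if both $\mathcal P_\sigma$ and $\mathcal N_\sigma$ are acyclic.*

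*Proof.* If $\mathcal W(\sigma)$ is acyclic, apply Lemma 4.5(a) to $C(\sigma,\sigma^+)$ and $C(\sigma,\sigma^-[1])$.

Conversely, let $P$ and $N$ be projective generators of $\mathcal P_\sigma$ and $\mathcal N_\sigma$. Their supports in $\mathcal W(\sigma)$ cover all vertices, and
$$\operatorname{Ext}(P,N)=\operatorname{Ext}(P,P)=\operatorname{Ext}(N,N)=0.$$
By Lemma 3.1(c), any cycle lies in one of the two supports. Lemma 3.1(b), applied to $(P,P)$ or $(N,N)$, excludes this. ∎

### Proof of Theorem C

(1) Let $L_0$ be the simplicial complex of collections generating acyclic categories. As in Proposition 6.1, the link of $\mathcal W(\tau)$ in $B\mathcal X(\Lambda)$ is
$$\operatorname{Lk}_{L_0}(\tau)*\Delta(\mathcal W(\tau)).$$
In particular, the link of $0$ is $L_0$. Links in flag complexes are flag. So by (G), $\mathcal X(\Lambda)$ is CAT(0) exactly when $L_0$ is flag.

By Lemma 7.1, flagness fails exactly when there is a semibrick whose Ext-quiver has a cycle but no cycle of length 1 or 2. An Ext-triangle is such a semibrick.

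Conversely, a shortest cycle in such a semibrick consists of exceptional modules $E_1,\dots,E_r$, with $r\ge3$, satisfying
$$\operatorname{Ext}(E_i,E_j)\neq0\iff j\equiv i+1\pmod r.\tag{7}$$
Suppose $r\ge4$. Let $E$ be the projective cover of $E_1$ in the acyclic category $\operatorname{Filt}\{E_1,E_2\}$. It is exceptional and has both $E_1$ and $E_2$ as composition factors.

For $j\ge3$, the module $E_j$ is Hom-orthogonal to this category. So $\operatorname{Ext}(-,E_j)$ and $\operatorname{Ext}(E_j,-)$ are exact on it. Hence $E,E_3,\dots,E_r$ is a semibrick satisfying (7) with $r-1$ in place of $r$. Repeating gives an Ext-triangle.

(2) Suppose $\operatorname{rank}\omega\le2$ and $E_1,E_2,E_3$ is an Ext-triangle. Then $\omega(E_i,E_{i+1})>0$ for every $i$. Put
$$z=\omega(E_2,E_3)[E_1]+\omega(E_3,E_1)[E_2]+\omega(E_1,E_2)[E_3]\in K_0(\operatorname{mod}\Lambda).$$
This expression is alternating and trilinear in the three classes. It therefore vanishes in the quotient of $K_0\otimes\mathbb R$ by the radical of $\omega$, which has dimension at most 2. Thus $\omega(-,z)=0$.

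In the basis of simple $\Lambda$-modules, $z$ has nonnegative coordinates and support $\Sigma=\bigcup_i\operatorname{supp}E_i$. The quiver on $\Sigma$ is acyclic. It has an arrow, since $\operatorname{Ext}(E_1,E_2)\neq0$. Choose a source $v$ of this quiver with an outgoing arrow in $\Sigma$. Then
$$\omega(S_v,z)=\sum_{u\in\Sigma}z_u\dim_K\operatorname{Ext}(S_v,S_u)>0,$$
a contradiction.

An alternating form has even rank, so the hypothesis holds when $n\le3$. It also holds for any quiver with vertex set $I\sqcup J$ having exactly $a_ib_j$ arrows from $i\in I$ to $j\in J$ and no other arrows. In that case $\omega$ is the exterior product of two linear forms. These quivers include all subspace quivers. ∎

**Finite and tame type.** Theorem C recovers the theorem of Igusa and Todorov. In finite type there are no cycles of extensions among indecomposables. The quasi-simple modules of a tube of rank $r\ge3$ satisfy (7), so they yield an Ext-triangle. If $\Lambda$ is connected and tame, the classes of its quasi-simple modules span a hyperplane [DR]. When all tubes have rank at most 2, the restriction of $\omega$ to this hyperplane is zero, so $\operatorname{rank}\omega\le2$.

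**Wild type.** Both outcomes occur. The $m$-subspace quivers with $m\ge5$ are wild and give CAT(0)-categories.

On the other hand, suppose an acyclic quiver has a full subquiver with arrows $s\to a\to b\to t$ and $s\to t$, of arbitrary positive multiplicities. Let $E$ be the projective cover of $S_s$ among modules supported on $\{s,t\}$. Then $(E,S_a,S_b)$ is an Ext-triangle. The picture space of every such quiver fails to be locally CAT(0), yet it is a $K(\pi,1)$ by Theorem A.
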